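# Diffractive scattering of $N$ particles in one dimension: a convergent expansion in the violation of the Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equal mass particles on a line with equal $\delta$-function couplings scatter without diffraction. For three particles with slightly unequal couplings, Lamacraft found the diffraction amplitude to first order. We extend this result, for repulsive interactions, to any number $N$ of particles and to all orders. Our main result is an expansion of the scattering operator about the Bethe ansatz. It converges in operator norm, uniformly in the momenta and with an explicit error, when the relative spread of the couplings is below $1/[2N(N-1)]$. It follows that the largest diffraction probability is bounded above and below by multiples of the squared violation of the Yang–Baxter equation. At bounded energy, a rearrangement of the series converges for arbitrary positive couplings, even when repulsive finite-range potentials are added.

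## I. Introduction

### A. Background

A collision is *non-diffractive* if it only permutes the momenta of the particles [1]. This is the case for equal masses and equal $\delta$-function couplings [2,3]. Atoms in different internal states have couplings that typically differ by a few percent, and the resulting diffraction allows a one dimensional gas to relax.

Lamacraft [4] computed the three particle diffraction amplitude to first order in the violation of the Yang–Baxter equation, without an estimate of the error. Other work on unequal couplings also concerns three particles. It includes solvable special cases [5] and a general formulation by functional equations [6]. Buslaev and collaborators constructed the asymptotic three particle wavefunction for finite-range potentials [7]. Leading order perturbation theory about the Bethe ansatz has been applied to atom–dimer collisions [8] and to collisions of two bound clusters [9]. We know of no convergence result or error bound for such expansions.

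In three dimensions, Iorio and O'Carroll [10] used Kato's theory of smooth perturbations [11] to treat weakly coupled $N$-body scattering by expanding about free motion. This fails on a line, where a weak potential reflects slow particles completely. We show that the Bethe ansatz has the property that free motion lacks.

### B. $\delta$-function potentials and the scattering operator

For $N\ge3$ distinguishable particles of mass $1/2$, let

$$
H=-\sum_j\partial_j^2+\sum_{i<j}2c_{ij}\,\delta(x_i-x_j),\qquad c_{ij}>0, \tag{1}
$$

defined by its quadratic form. We write

$$
n=\frac{N(N-1)}2,\qquad c=\frac{c_{\max}+c_{\min}}2,\qquad \kappa=\frac{c_{\max}-c_{\min}}{c_{\max}+c_{\min}} ,
$$

and denote by $H_c$ the integrable Hamiltonian with all couplings equal to $c$.

We regard the wavefunction as an $N!$-component vector on the sector $C=\{x_1<\dots<x_N\}$. In component $Q$, particle $Q_m$ sits at $x_m$. Let $P_m$ exchange $Q_m$ and $Q_{m+1}$, and let $\hat c_m$ be the diagonal matrix with entries $c_{Q_mQ_{m+1}}$. On the wall $x_m=x_{m+1}$,

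$$
(1-P_m)\Psi=0,\qquad (1+P_m)(\partial_{m+1}-\partial_m-\hat c_m)\Psi=0. \tag{2}
$$

A free state is a vector amplitude $f(k)$ on the region $k_1>\dots>k_N$. A *packet* is a smooth $f$ with compact support in this region. Packets leave the walls faster than any power of time, so the wave operators exist by Cook's argument. The scattering operator is $S=\Omega_{\rm out}^\dagger\Omega_{\rm in}$.

Let $\Pi_\Lambda$ project on a set $\Lambda$ of ordered momenta. We measure diffraction by the largest probability of leaving such a set,

$$
\mathcal P=\sup_\Lambda\|(1-\Pi_\Lambda)S\,\Pi_\Lambda\|^2 . \tag{3}
$$

### C. The Yang–Baxter equation

By Eq. (2), a plane wave that meets wall $m$ with momentum difference $u$ is multiplied by

$$
Y_m(u)=\frac{uP_m-i\hat c_m}{u+i\hat c_m}. \tag{4}
$$

The entries of this unitary matrix are $t_{ij}=u/(u+ic_{ij})$ and $r_{ij}=-ic_{ij}/(u+ic_{ij})$. Three particles can collide in two orders, and we measure the mismatch by

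$$
\mathcal Y=\sup_{u,v>0}\big\|Y_1(v)Y_2(u+v)Y_1(u)-Y_2(u)Y_1(u+v)Y_2(v)\big\| . \tag{5}
$$

The label $Q$ runs over all orderings, so Eq. (5) includes every triple of particles. The Yang–Baxter equation is $\mathcal Y=0$.

### D. The resolvent on the walls

Let $B$ restrict a wavefunction to the planes $x_i=x_j$, normalized by $B^\dagger B=2c\sum_{i<j}\delta(x_i-x_j)$. Then

$$
H=H_c+B^\dagger KB,\qquad \|K\|=\kappa ,
$$

where $K$ multiplies by $(c_{ij}-c)/c$ on plane $ij$. Perturbation theory is controlled by

$$
G(z)=B(H_c-z)^{-1}B^\dagger ,\qquad \operatorname{Im}z>0. \tag{6}
$$

The task is to bound $G$ uniformly up to the real axis, including the threshold and high energies.

### E. Outline of this paper

Section II A recalls the Bethe ansatz. Sections II B and II C prove $\|G(z)\|\le4n$. A sum rule bounds the imaginary part of $G$, and analyticity in the coupling then bounds the rest. The main result follows in Section II D. Section II E compares $\mathcal P$ with $\mathcal Y$, and Section II F treats arbitrary couplings and finite-range potentials.

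## II. Derivation of the main result

### A. The integrable case

The material of this subsection is known [3]. For equal couplings, the matrix-valued eigenfunctions are

$$
\Psi_k(x)=\sum_\sigma A_\sigma(k)\,e^{i\sum_mk_{\sigma m}x_m},\qquad
A_{\rm id}=1,\quad A_{\sigma s_m}=Y_m(k_{\sigma m}-k_{\sigma(m+1)})A_\sigma , \tag{7}
$$

where $s_m$ exchanges $m$ and $m+1$. For a packet $f$, put

$$
\chi_c(t)=\int\frac{d^Nk}{(2\pi)^{N/2}}\,e^{-ik^2t}\,\Psi_kf(k).
$$

By non-stationary phase, only the term $\sigma={\rm id}$ remains in $C$ as $t\to-\infty$, and only the complete reversal remains as $t\to+\infty$. The scattering operator $S_c$ is therefore multiplication by a matrix $S_c(k)$. Up to a constant permutation matrix, it is a product of $n$ factors $Y_m$.

We need completeness of these states, and include a proof in the manner of Refs. [3,12]. Unitarity and Eq. (7) give

$$
\int_{k_1>\dots>k_N}\frac{d^Nk}{(2\pi)^N}\Psi_k(x)\Psi_k(y)^\dagger
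=\sum_\sigma\int_{\mathbb R^N}\frac{d^Nk}{(2\pi)^N}A_\sigma(k)\,e^{ik\cdot(x^\sigma-y)}, \tag{8}
$$

with $x^\sigma_{\sigma m}=x_m$. The identity contributes $\delta(x-y)$. Any other $A_\sigma$ contains one factor $Y(k_a-k_b)$ for each pair $a<b$ with $x^\sigma_a>x^\sigma_b$. Since

$$
Y_m(u)=P_m-c(1+P_m)\int_0^\infty e^{(iu-c)s}ds,
$$

its contribution is supported on points $y=x^\sigma+\sum s_{ab}(e_a-e_b)$ with $s_{ab}\ge0$, the sum running over those pairs.

Let $b$ be the largest index moved by $\sigma$, and let $a=\sigma b<b$. Then $x^\sigma_a$ is the largest of $x^\sigma_1,\dots,x^\sigma_b$, so the shifts can only raise $y_a$ and lower $y_b$. Hence $y_a>y_b$, and $y$ lies outside $C$. Equation (8) therefore equals $\delta(x-y)$ in $C$.

### B. A sum rule

The following is a form of the time delay identity [13]. For two integrable couplings $c,c'$ and the same incoming packet,

$$
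\frac{d}{dt}\langle\chi_{c'},\chi_c\rangle=i\,\frac{c'-c}{c}\,\langle B\chi_{c'},B\chi_c\rangle .
$$

The right side decays rapidly in $t$, uniformly for $c'$ near $c$. Integrate over $t$, divide by $(c'-c)/c$, and let $c'\to c$:

$$
i\int dt\,\|B\chi_c(t)\|^2=\langle c\,\partial_cS_c\,f,\;S_cf\rangle .
$$

Each of the $n$ unitary factors in $S_c$ satisfies $\|c\,\partial_cY_m(u)\|=2c|u|/(u^2+c^2)\le1$. By completeness, every state $\psi$ obeys

$$
\int dt\,\|Be^{-iH_ct}\psi\|^2\le n\|\psi\|^2 . \tag{9}
$$

Writing the resolvent as a time integral and applying the Cauchy–Schwarz inequality gives

$$
\|\operatorname{Im}G(z)\|=\operatorname{Im}z\,\|B(H_c-z)^{-1}\|^2\le n/2 . \tag{10}
$$

### C. From the imaginary part to the full resolvent

Equation (10) does not by itself bound $\operatorname{Re}G$, since the Hilbert transform of a bounded function can be unbounded. However, it holds for *every* $c>0$. We exploit this through the integral representation in the coupling that is familiar from spectral averaging [14].

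**Lemma.** *Let $H_b$ be any of the Hamiltonians in this paper, and let $B^\dagger B$ have relative form bound zero. Fix $z$ with $\operatorname{Im}z>0$, and put $G_\lambda=B(H_b+\lambda B^\dagger B-z)^{-1}B^\dagger$. Suppose $\|\operatorname{Im}G_\lambda\|\le M$ for real $|\lambda|\le\lambda_0$. If $\eta>0$ satisfies*

$$
\eta M+\eta^2/\lambda_0^2\le1/4,
$$

*then $\|G_0\|\le1/\eta$.*

*Proof.* For $\operatorname{Im}\lambda\le0$, the form of $H_b+\lambda B^\dagger B-z$ has imaginary part at most $-\operatorname{Im}z$. Thus $G_\lambda$ is analytic in the lower half plane and continuous up to the real axis.

For a unit vector $\xi$, set $m(\lambda)=\langle\xi,G_\lambda\xi\rangle$ and $\psi=(H_b+\lambda B^\dagger B-z)^{-1}B^\dagger\xi$. Then

$$
\operatorname{Im}m(\lambda)=\operatorname{Im}z\,\|\psi\|^2+|\operatorname{Im}\lambda|\,\|G_\lambda\xi\|^2 . \tag{11}
$$

It follows that $\operatorname{Im}m\ge0$ and $|m|\le1/|\operatorname{Im}\lambda|$. The Herglotz representation gives

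$$
m(\lambda)=\frac1\pi\int\frac{\operatorname{Im}m(t)}{\lambda-t}\,dt,\qquad \frac1\pi\int\operatorname{Im}m(t)\,dt\le1 .
$$

Splitting the integral at $|t|=\lambda_0$, we find $\operatorname{Im}m(-i\eta)\le M+\eta/\lambda_0^2$. Equation (11) then gives $\eta\|G_{-i\eta}\|\le1/2$. By the resolvent identity,

$$
G_0=G_{-i\eta}(1+i\eta G_{-i\eta})^{-1},
$$

whose norm is at most $1/\eta$. ∎

In our case $H_c+\lambda B^\dagger B=H_{(1+\lambda)c}$ is again integrable. Equation (10) therefore gives $\|\operatorname{Im}G_\lambda\|\le n/[2(1+\lambda)]$. Take $\lambda_0=1/3$, $M=3n/4$ and $\eta=1/(4n)$. For $n\ge3$ the condition of the Lemma holds, and

$$
\|G(z)\|\le4n\qquad\text{for all }\operatorname{Im}z>0. \tag{12}
$$

### D. Diffractive scattering to all orders

We now follow Kato's method [11], assuming $4n\kappa<1$. Let $\chi_c(t)$ have incoming amplitude $f$, and let $\phi_c(t)$ be the solution for $H_c$ with *outgoing* amplitude $g$. Let $\chi^T(t)$ evolve under $H$ with $\chi^T(T)=\chi_c(T)$. Then

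$$
\frac{d}{dt}\langle\phi_c,\chi^T\rangle=-i\langle B\phi_c,KB\chi^T\rangle . \tag{13}
$$

The resolvent identity reads

$$
B(H-z)^{-1}=[1+G(z)K]^{-1}B(H_c-z)^{-1}.
$$

Hence the Fourier–Laplace transforms of $B\chi^T$ and $B\chi_c$ over $t>T$ differ by the factor $[1+G(z)K]^{-1}$.

Integrate Eq. (13) over $t>T$ with a damping factor and apply Plancherel's theorem. Then remove the damping and let $T\to-\infty$, so that $\chi^T(0)\to\Omega_{\rm in}f$. Equations (9) and (12) justify both limits. The boundary value $G(\omega+i0)$ exists strongly for almost every $\omega$, because $G$ is bounded and analytic. We obtain

$$
\langle g,(S-S_c)f\rangle=-i\int\frac{d\omega}{2\pi}\,\big\langle b_g(\omega),\,K[1+G(\omega+i0)K]^{-1}b_f(\omega)\big\rangle , \tag{14}
$$

where $b_f$ and $b_g$ are the time Fourier transforms of $B\chi_c$ and $B\phi_c$.

Let $S_m$ be the contribution of $K(-GK)^{m-1}$ to Eq. (14). Equations (9) and (12) give $\|S_m\|\le n\kappa(4n\kappa)^{m-1}$. This proves our main result.

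**Theorem 1.** *For every $N\ge3$ and $\kappa<1/[2N(N-1)]$, the series $S=S_c+\sum_{m\ge1}S_m$ converges in operator norm. For every $L\ge0$,*

$$
\boxed{\;\Big\|S-S_c-\sum_{m=1}^LS_m\Big\|\le\frac{(4n\kappa)^{L+1}}{4(1-4n\kappa)}\;} \tag{15}
$$

*There is no restriction on the energy or on the relative momenta.*

All the terms are built from one explicit kernel. Put $W=H-H_c$ and integrate over the gaps $x_{l+1}-x_l$ in Eq. (7). The matrix element of $W$ between Bethe states is $W(p,k)=2\pi\delta(\sum p_j-\sum k_j)F(p,k)$, where

$$
F(p,k)=\sum_{\sigma,\tau}\sum_{a=1}^{N-1}A_\tau(p)^\dagger(\hat c_a-c)A_\sigma(k)\prod_{l\ne a}\frac{i}{q_l+i0},
\qquad q_l=\sum_{j>l}(k_{\sigma j}-p_{\tau j}). \tag{16}
$$

Inserting the completeness relation (8) into Eq. (14) gives

$$
S_m(p,k)=-2\pi i\,\delta(p^2-k^2)\,S_c(p)\,\big[W(RW)^{m-1}\big](p,k). \tag{17}
$$

Here $R$ multiplies by $(k^2-k'^2+i0)^{-1}$ at each intermediate momentum $k'$. Kernels are integrated with $d^Nk'/(2\pi)^N$ over the ordered region.

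In particular, the first order $N$ particle diffraction amplitude is the finite sum $S_c(p)F(p,k)$. It is a rational function of the momenta, formed from products of the two particle matrices (4).

For $N=3$, $S_1$ is the order computed in Ref. [4]. The series then converges for $\kappa<1/12$, and stopping at first order makes an error of at most $36\kappa^2/(1-12\kappa)$.

### E. Diffraction is comparable to the violation of the Yang–Baxter equation

**Theorem 2.** *For every $N\ge3$ and all positive couplings,*

$$
\tfrac14\,\mathcal Y\le\sqrt{\mathcal P}\le5n\kappa . \tag{18}
$$

*If $c_{\max}\le2c_{\min}$, then $\mathcal Y\ge\kappa/19$, and so*

$$
\tfrac14\,\mathcal Y\le\sqrt{\mathcal P}\le95\,n\,\mathcal Y . \tag{19}
$$

*Upper bound.* The operator $S_c$ commutes with every $\Pi_\Lambda$, so $\sqrt{\mathcal P}\le\|S-S_c\|$. If $n\kappa\le1/5$, Eq. (15) bounds this by $5n\kappa$. Otherwise the claim follows from $\mathcal P\le1$.

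*Lower bound.* Equation (3) gives $\|[S,\Pi_\Lambda]\|\le\sqrt{\mathcal P}$. A real function $|h(k)|\le1$ can be written as $-1+\int_{-1}^1\Pi_{\{h>s\}}ds$. Treating real and imaginary parts separately, every phase $U(k)$ therefore obeys

$$
\|[S,U]\|\le4\sqrt{\mathcal P}. \tag{20}
$$

We apply this to the phases $U_a=e^{-ia\cdot k}$, which change the impact parameters.

Take a packet with small support near $k^0$. Choose $a$ so that the lines $a_j+2k^0_jt$ cross in pairs at distinct times. The crossings define permutations $\sigma_0={\rm id},\dots,\sigma_n$. They also define matrices $A^{(r)}$, the products of the first $r$ factors (4) with the *true* couplings. Let $\Phi_r$ be the free wave with momenta permuted by $\sigma_r$ and amplitude $A^{(r)}U_{La}f$, where $L\to\infty$.

Divide time into $n$ intervals of length proportional to $L$, each containing one crossing for all $k$ in the support. In the $r$th interval, $\Phi_{r-1}+\Phi_r$ satisfies Eq. (2) exactly on the wall concerned. Multiply it by a smooth cutoff that is even about this wall, vanishes near the others, and equals one around the classical positions.

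By non-stationary phase, the result solves the Schrödinger equation up to $O(L^{-\infty})$. To the same accuracy, only $\Phi_{r-1}$ lies in $C$ at the start of the interval and only $\Phi_r$ at its end. Before the first interval and after the last, the motion is free up to an error of the same order. Duhamel's formula thus shows that $U_{La}^\dagger SU_{La}f$ tends to $A^{(n)}f$, up to the constant permutation matrix.

Now let lines $1,2,3$ nearly meet at one point, before all other crossings. Displacing line 2 slightly to either side gives two choices $a,a'$. Their matrices $A^{(n)}$ differ by a unitary matrix times the difference in Eq. (5), and $u=k_1-k_2$ and $v=k_2-k_3$ are arbitrary. Hence

$$
\mathcal Y\le\sup_L\|U_{La}^\dagger SU_{La}-U_{La'}^\dagger SU_{La'}\|
=\sup_L\|[S,U_{La}U_{La'}^\dagger]\|\le4\sqrt{\mathcal P}.
$$

*Comparison of $\mathcal Y$ and $\kappa$.* The element of the difference in Eq. (5) that takes the ordering $ijl$ to $lij$ is

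$$
r_{ij}(u)\big[t_{jl}(u+v)t_{il}(v)-t_{jl}(v)t_{il}(u+v)\big]
=\frac{i\,r_{ij}(u)\,uv(u+v)(c_{jl}-c_{il})}{\prod_{\gamma\in\{c_{il},c_{jl}\}}(v+i\gamma)(u+v+i\gamma)} .
$$

Any two pairs of particles either overlap or both overlap a third pair. So some triple has $|c_{jl}-c_{il}|\ge\kappa c$. Taking $u=v=c_{\max}$ gives

$$
\mathcal Y\ge\frac{c_{\min}\,\kappa c}{5\sqrt2\,c_{\max}^2}=\frac{\kappa(1-\kappa)}{5\sqrt2\,(1+\kappa)^2}.
$$

This exceeds $\kappa/19$ for $0<\kappa\le1/3$, which is the range $c_{\min}<c_{\max}\le2c_{\min}$. ∎

### F. Arbitrary couplings and finite-range interactions

Now allow $V_{ij}=2c_{ij}\delta+v_{ij}$, with $v_{ij}$ real, even, smooth and compactly supported. Call the Hamiltonian *repulsive* if $c_{ij}\ge c_0>0$ and $xv_{ij}'(x)\le0$. Set

$$
\ell=\frac4{c_0},\qquad U(x)=2c_0\delta(x)+U_r(x),\qquad U_r(x)=\frac{4\ell^2}{(\ell+|x|)^4},
$$

and redefine $B$ by $B^\dagger B=\sum_{i<j}U(x_i-x_j)$. Any change of the $V_{ij}$ within this class of potentials, of either sign, has the form $B^\dagger KB$ with $K$ bounded.

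We claim that for every repulsive $H_b$, integrable or not,

$$
\|B(H_b-z)^{-1}B^\dagger\|\le288N^2\sqrt{1+|z|/c_0^2}. \tag{21}
$$

To prove this, we replace the sum rule by a positive commutator of Lavine's type [15]. Define

$$
s(x)=\frac{\ell x}{\ell+|x|},\quad h=s',\quad X_i=\sum_{l\ne i}s(x_i-x_l),\quad D=-i\big(X\cdot\nabla+\tfrac12\nabla\!\cdot\! X\big).
$$

Let $H_\lambda=H_b+\lambda B^\dagger B$ with $|\lambda|\le1/(8N)$. Temporarily replace $\delta$ by a smooth even bump $\delta_\epsilon$ that decreases away from zero. With $x=x_i-x_j$ and $\partial=(\partial_i-\partial_j)/2$,

$$
\langle\psi,i[H_\lambda,D]\psi\rangle=\sum_{i<j}\int\Big[8h|\partial\psi|^2-2h''|\psi|^2-(X_i-X_j)(V_{ij}+\lambda U)'|\psi|^2\Big]. \tag{22}
$$

The difference $X_i-X_j$ has the sign of $x$, and $2|s(x)|\le|X_i-X_j|\le N|x|$. The potential terms are therefore bounded below as follows.

- The term from $v_{ij}$ is nonnegative.
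- The contact term is at least $-4(c_{ij}+\lambda c_0)s\,\delta_\epsilon'$, which tends to $4(c_{ij}+\lambda c_0)\delta$.
- The term from $\lambda U_r$ is at least $-4N|\lambda|U_r$, because $|xU_r'|\le4U_r$.

For the kinetic terms, substitute $\vartheta=\sqrt h\,\psi$ and integrate by parts:

$$
\int\big(8h|\partial\psi|^2-2h''|\psi|^2\big)=\int\big(8|\partial\vartheta|^2+2(\ln h)''|\vartheta|^2\big)\ge\int(U_r-2c_0\delta)|\psi|^2 .
$$

As $\epsilon\to0$, these lower bounds add up to at least $\frac12\|B\psi\|^2$.

Now take $\psi=(H_\lambda-z)^{-1}\varphi$ with $\|\varphi\|=1$. The left side of Eq. (22) equals $-2\operatorname{Im}\langle\varphi+z\psi,D\psi\rangle$, which is at most $4\|D\psi\|$. As $\epsilon\to0$, $\psi$ converges in the Sobolev space $H^1$, and the lower bounds converge as forms on $H^1$. So $\|B\psi\|^2\le8\|D\psi\|$ for the true contact interaction. We also have

$$
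\|D\psi\|\le N^{3/2}\ell\|\nabla\psi\|+\tfrac12N^2\|\psi\|,\qquad
\|\psi\|\le\frac1{\operatorname{Im}z},\qquad
\|\nabla\psi\|\le\frac{\sqrt{2|z|+Nc_0^2}}{\operatorname{Im}z}.
$$

The last estimate follows from the real part of $\langle\psi,(H_\lambda-z)\psi\rangle=\langle\psi,\varphi\rangle$. Consequently

$$
\|\operatorname{Im}G_\lambda\|\le M=36N^2\sqrt{1+|z|/c_0^2}.
$$

The Lemma, with $\lambda_0=1/(8N)$ and $\eta=1/(8M)$, gives Eq. (21).

For packets of energy at most $E$, the derivation of Eq. (14) uses only $\operatorname{Re}z\in[0,E]$, because $b_g$ is supported there. Equation (9) is replaced by the standard local bound [11,15]

$$
\int\frac{d\omega}{2\pi}\,\|b_f\|^2\le2\sup_{0\le\omega\le E}\|\operatorname{Im}G(\omega+i0)\|\,\|f\|^2 .
$$

The expansion about any repulsive $H_b$ therefore has $\|S_m\|\le2\rho^{-m}$ on these energies, where

$$
\rho^{-1}=288N^2\sqrt{1+E/c_0^2}\;\|K\| .
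$$

Taking $H_b=H_c$ gives convergence for small finite-range perturbations of either sign. For repulsive interactions the smallness condition can be removed.

**Theorem 3.** *Let $H$ be any repulsive Hamiltonian. Take $c_0=c_{\min}$ and $H-H_c=B^\dagger KB$, and let $S_m$ be the terms (17) of its expansion about $H_c$. Let $a_{jm}$ be the coefficient of $\zeta^j$ in $\lambda(\zeta)^m$, where*

$$
\lambda(\zeta)=-\tfrac\rho2\ln\!\big[1-(1-e^{-2/\rho})\zeta\big].
$$

*Then, on energies at most $E$,*

$$
S=S_c+\sum_{j=1}^\infty\Big(\sum_{m=1}^ja_{jm}S_m\Big), \tag{23}
$$

*and the sum over $j$ converges geometrically in operator norm.*

*Proof.* The Hamiltonian $H_c+\lambda(H-H_c)$ is repulsive for $0\le\lambda\le1$. Its scattering operator $S(\lambda)$ thus has a Taylor series of radius at least $\rho$ at every point of $[0,1]$. It extends analytically to the $\rho$-neighborhood of this segment.

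For $|\zeta|\le1$ we have $-\frac\rho2\ln2\le\operatorname{Re}\lambda(\zeta)\le1$ and $|\operatorname{Im}\lambda(\zeta)|\le\pi\rho/4$. These values lie strictly inside that neighborhood. So $S(\lambda(\zeta))$ is analytic in a disc of radius greater than one. Since $\lambda(0)=0$ and $\lambda(1)=1$, Eq. (23) is its Taylor series at $\zeta=1$. ∎

The kernel $F$ is still explicit. Define

$$
\hat w_{ij}(q)=c_{ij}-c+\int_0^\infty v_{ij}(y)e^{iqy}dy ,
$$

and let $\hat w^{ab}$ be the diagonal matrix with entries $\hat w_{Q_aQ_b}$. The potential between positions $a$ and $b$ depends on the sum of the intervening gaps. Integration over those gaps gives a divided difference, by the Hermite–Genocchi formula:

$$
F(p,k)=\sum_{\sigma,\tau}\sum_{a<b}(-i)^{b-a-1}A_\tau(p)^\dagger\,\hat w^{ab}[q_a,\dots,q_{b-1}]\,A_\sigma(k)\prod_{l<a\text{ or }l\ge b}\frac{i}{q_l+i0}. \tag{24}
$$

Reference [4] suggests that two particle scattering data should suffice for finite-range interactions near integrability. Equation (24) shows in what sense this is true near $H_c$. Write $t\pm r=e^{2i\theta_\pm}$. First order perturbation theory for two particles with momentum difference $q$ gives

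$$
\delta\theta_+(q)=-\frac1{2q}\Big[\hat w(0)+\operatorname{Re}\Big(\frac{q-ic}{q+ic}\,\hat w(q)\Big)\Big],\qquad
\delta\theta_-(q)=-\frac1{2q}\big[\hat w(0)-\operatorname{Re}\hat w(q)\big].
$$

These two equations determine $\hat w(q)$, once $\hat w(0)=-\lim_{q\to\infty}q(\delta\theta_++\delta\theta_-)$ is known.

The first order amplitude is therefore fixed by two particle data. However, those data enter at the *momentum transfers* $q_l$, which in general are not relative momenta of the incoming or outgoing particles. For contact interactions $\hat w$ is constant and the distinction disappears.

## III. Conclusion

The first order three particle amplitude of Ref. [4] is the beginning of a convergent series that exists for every $N$. Near the integrable point, the error is explicit and independent of the momenta, and the largest diffraction probability is of order $\mathcal Y^2$. After rearrangement, the same terms determine the scattering operator for all positive couplings.

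The proof of Theorem 1 uses nothing about $K$ except that it is Hermitian with small norm. It therefore also covers contact interactions that exchange internal states. It restricts to identical bosons or fermions when the couplings have the required symmetry.

We have not optimized the constants. The bounds of Section II F depend on the energy, and Eq. (23) may converge slowly when $\rho$ is small. Singular potentials such as $\sinh^{-2}x$ are not covered, and neither are attractive contact couplings. In the attractive case a uniform bound like Eq. (15) should not be expected, since an arbitrarily weak breaking of integrability can reflect sufficiently slow dimers [8].

## References

[1] B. Sutherland, *Beautiful Models* (World Scientific, 2004).

[2] J. B. McGuire, J. Math. Phys. **5**, 622 (1964).

[3] C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); Phys. Rev. **168**, 1920 (1968).

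[4] A. Lamacraft, Phys. Rev. A **87**, 012707 (2013), arXiv:1211.4110.

[5] J. B. McGuire and C. A. Hurst, J. Math. Phys. **13**, 1595 (1972); M. Gaudin and B. Derrida, J. Physique **36**, 1183 (1975).

[6] K. Lipszyc, J. Math. Phys. **21**, 1092 (1980); J. B. McGuire and C. A. Hurst, J. Math. Phys. **29**, 155 (1988).

[7] V. S. Buslaev, S. B. Levin, P. Neittaanmäki, and T. Ojala, arXiv:0909.4529; A. M. Budylin and S. B. Levin, arXiv:1702.03029.

[8] D. S. Petrov, V. Lebedev, and J. T. M. Walraven, arXiv:1203.2850.

[9] T. Tanaka and Y. Nishida, arXiv:2603.28250.

[10] R. J. Iorio and M. O'Carroll, Commun. Math. Phys. **27**, 137 (1972).

[11] T. Kato, Math. Ann. **162**, 258 (1966); M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.7.

[12] C. A. Tracy and H. Widom, J. Phys. A **41**, 485204 (2008).

[13] F. T. Smith, Phys. Rev. **118**, 349 (1960).

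[14] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[15] R. Lavine, Commun. Math. Phys. **20**, 301 (1971); Indiana Univ. Math. J. **21**, 643 (1972); J. Math. Phys. **14**, 376 (1973).
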